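\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

\title{Exact immersed Lagrangians in the Fukaya category:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alston and Bao showed that an exact, graded Lagrangian immersion is an object of Seidel's Fukaya category if its self-intersections of positive energy have index at least three.
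We give a proof that uses neither bubble trees nor Banach manifolds of curves with corners.
Stokes' theorem identifies the corners at which energy is lost, and a Lipschitz estimate excludes curves of negative dimension.
The same argument covers clean self-intersections of any multiplicity, isolated tangencies, and exact deformations.
\end{abstract}

\tableofcontents

\section{Introduction}

Seidel's construction of the exact Fukaya category \cite{Se} rests on a gradient bound for perturbed holomorphic polygons.
For embedded Lagrangians the bound follows from exactness.
For immersed ones it can fail, because a disc with a corner at a self-intersection can split off.
Alston and Bao \cite{AB} found a condition on the self-intersections under which this does not happen in moduli spaces of dimension at most one.
The purpose of this paper is to prove their theorem with much less analysis.

\subsection{Setup and results}

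As in \cite[(7a)]{Se}, $(M^{2n},\omega=d\sigma)$ is a compact exact symplectic manifold whose Liouville field points outward along $\partial M$.
It has a compatible almost complex structure $J_M$ whose holomorphic curves cannot touch $\partial M$ without lying in it.
A complex volume form, given up to sign, assigns a squared phase in $S^1$ to each Lagrangian plane.
Coefficients are in $\Z_2$.

Let $\iota:L\to M\setminus\partial M$ be a Lagrangian immersion of a closed connected manifold.
We suppose given $f,\theta:L\to\R$ such that $df=\iota^*\sigma$ and $e^{2\pi i\theta(p)}$ is the squared phase of $\Lambda_p=\iota_*T_pL$.
The \emph{branch} through $p$ is the image of a small neighborhood of $p$.
Put
\begin{gather*}
R=\{(p,q):\iota(p)=\iota(q),\ p\ne q\},\\
E(p,q)=f(q)-f(p),\qquad R_+=\{(p,q)\in R:E(p,q)>0\}.
\end{gather*}
For $(p,q)\in R$ there is a unitary basis $e_j$ of $\Lambda_p$ such that the vectors $e^{i\pi\alpha_j}e_j$, with $\alpha_j\in(0,1]$, span $\Lambda_q$. Define
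\begin{equation}\label{eq:index}
\ind(p,q)=n+\theta(q)-\theta(p)-\sum_j\alpha_j .
\end{equation}

\begin{condition}\label{cond}
Every $(p,q)\in R_+$ has $\ind(p,q)\ge3$. Moreover, it is either isolated in $R$ or \emph{clean}, meaning that its two branches intersect cleanly.
\end{condition}

We call $(\iota,f,\theta)$ a \emph{brane} if Condition \ref{cond} holds.
The second requirement is automatic for the transverse and clean immersions of \cite{AB}.

\begin{definition}
\emph{Floer data} for two branes $\iota_0,\iota_1$ are a Hamiltonian $H_t$ and a compatible almost complex structure $J_t$, $t\in[0,1]$, equal to $0$ and $J_M$ near $\partial M$.
A \emph{generator} is a triple $x=(\gamma,p_0,p_1)$, where $\gamma$ is a time-one chord of $H$ with $\gamma(j)=\iota_j(p_j)$.
We call $H$ \emph{admissible} if every generator is nondegenerate and neither of its points $p_j$ belongs to a pair in $R_+(\iota_j)$.
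\end{definition}

Admissible Hamiltonians are dense (Lemma \ref{lem:admissible}), and they include those of \cite{AB}.
The generators, with their usual Maslov indices, form a basis of $\CF(\iota_0,\iota_1)$.
The operations $\m_d$ count rigid perturbed holomorphic polygons with a continuous lift of their boundary, and $\delta=\m_1$.

\begin{theorem}\label{thm:main}
Let $\iota$ be a brane.
\begin{enumerate}
\item[(a)] For every admissible $H$ and generic $J$, the map $\delta$ is well defined and $\delta^2=0$.
\item[(b)] For generic consistent perturbation data, the $\m_d$ are well defined and satisfy the $A_\infty$ relations. More generally, any collection of branes can be added to the exact Fukaya category.
\item[(c)] The quasi-isomorphism class of the object $\iota$ does not depend on these choices. In particular, neither do $\HF(\iota,\iota)$ and the homotopy type of the $A_\infty$ algebra $\CF(\iota,\iota)$.
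\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:deform}
Two branes joined by a smooth path of branes are quasi-isomorphic.
\end{theorem}

Theorem \ref{thm:main} contains the main results of \cite{AB}, Theorems 1.4 and 1.5 there.
It also contains their clean version, Theorem 1.7, without any hypothesis on multiplicities or totally geodesic metrics.
Theorem \ref{thm:deform} contains Theorems 1.6 and 1.9 of \cite{AB}.

The clean version needs one correction.
The index printed in \cite[Section 8]{AB} amounts to taking $\alpha_j\in[0,1)$, so it exceeds \eqref{eq:index} by the dimension of the self-intersection.
The dimension formula used in that section holds for \eqref{eq:index}, and with the printed index the statement fails (Example \ref{ex}).
For transverse self-intersections the two indices agree.

\subsection{Method of proof}

A sequence of polygons converges away from finitely many points at which energy concentrates.
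We apply Stokes' theorem near such a point before passing to the limit.
This shows that the boundary lift of the limit jumps from some $p$ to some $q$, and that $E(p,q)$ is the energy lost.
Thus $(p,q)\in R_+$, and we never have to ask what bubbled off.

Each such corner lowers the virtual dimension by at least two.
It remains to see that curves of negative virtual dimension are generically absent.
For this we do not need the curves to form a manifold.
We subtract the equations of two nearby curves and integrate against a \emph{finite} measure on the domain.
Every bounded section is then square integrable, so no rate of decay is needed, and degenerate corners are handled like transverse ones.
The resulting inequality confines the bad perturbations to Lipschitz images of positive codimension.

These two steps replace the following parts of \cite{AB}: the moduli spaces of discs and their trees, the compactness theorem and corner estimates taken from \cite{IS}, the asymptotic analysis at corners, the totally geodesic metrics, and the Banach manifolds of curves with corners.
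Coverings and exact deformations no longer need separate arguments.

\subsection{Relation to previous works}

The positivity condition, the admissibility of $H$, and the dimension count in Proposition \ref{prop:count} are due to Alston and Bao \cite{AB}.
They also note that a tree of discs with one corner $(p,q)$ has area $E(p,q)$; see \cite{AB2}.
The formal arguments of Section \ref{sec:floer} are Seidel's.
Immersed Floer theory goes back to Akaho \cite{Ak} and Akaho and Joyce \cite{AJ}.
The theories in \cite{AJ,Fu,Gao,CDGG,BC} count curves with corners, and our argument does not replace them.
Invariance through self-tangencies is studied, in a different setting, by Palmer and Woodward \cite{PW}.

For embedded Lagrangians, Schm\"aschke \cite{Sch} uses a notion of convergence that retains only the energies of the bubbles, as we do.
Lemma \ref{lem:sard} is a Lipschitz form of the easy case of Smale's theorem \cite{Sm}.
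Lipschitz estimates in spaces of exponentially growing functions are a standard device for center manifolds \cite{VG}.
Lemma \ref{lem:injective} is a version of \cite[Theorem 4.3]{FHS}. We prove it by sorting zeros by their order, as is done for nodal sets (compare \cite{Ba}).
Lemma \ref{lem:clean} uses the familiar isoperimetric argument for clean intersections; see \cite{Po,Sch}.

\subsection{Outline of paper}

Section \ref{sec:curves} fixes definitions and states the results we quote.
Sections \ref{sec:compact} and \ref{sec:regular} carry out the two steps above, and Section \ref{sec:floer} deduces the theorems.
Section \ref{sec:clean} is needed only when $R_+$ has points that are not isolated.

\section{Curves and moduli spaces}\label{sec:curves}

\subsection{Domains and perturbation data}

A \emph{surface} $S$ is a disc with boundary punctures, one output and $d\ge0$ inputs, each with a strip-like end.
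Each boundary component is labeled by a smooth family of branes $\iota_z$, constant on the ends.
The surface carries perturbation data $(K,J)$ as in \cite[Section 8]{Se}, which agree with admissible Floer data on the ends.
We use three kinds of families of surfaces, and write $b$ for the dimension of the base.
\begin{itemize}
\item[(F1)] The strip with Floer data. Here we divide by translations, discard the \emph{stationary} solutions (those with $\partial_su=0$), and put $b=-1$.
\item[(F2)] The universal family of discs with $d\ge2$ inputs and constant labels. Here $b=d-2$.
\item[(F3)] A single surface ($b=0$), or a path of surfaces ($b=1$). A path starts at a single surface, and either ends at another one or is eventually obtained by gluing two single surfaces along a neck of length tending to infinity.
\end{itemize}
The data are always consistent in the sense of \cite[(9i)]{Se}.
This has two consequences.
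First, each surface consists of a \emph{thick part} of uniformly bounded geometry and a \emph{thin part}, which is a union of strips carrying Floer data.
Second, every sequence of surfaces in a family subconverges, with its data, to a tree of $v\ge1$ surfaces, whose families have dimensions satisfying
\begin{equation}\label{eq:tree}
b_1+\dots+b_v=b-(v-1).
\end{equation}
Inserting strips of type (F1) into the tree preserves \eqref{eq:tree}.

To perturb a family, fix a collar of $\partial M$ that misses the labels and on which the data are trivial.
In case (F1), keep $H$ and replace $J_t$ by $J_t\exp(a_t)$, with $a_t$ symmetric and $J_t$-antilinear.
In the other cases, replace $K$ by $K+a$. Here $a$ is smooth on the compactified family, vanishes on the thin part and along $\partial S$, and vanishes to infinite order over the boundary of the compactified base.
In all cases $a$ vanishes on the collar.
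These perturbations preserve consistency and form a separable Fr\'echet space $P$.
\emph{Generic} means outside a meager subset of $P$.

\subsection{Curves with corners}

A \emph{solution} on an open set $U\subset S$ is a smooth map $u:U\to M$ together with a continuous lift $\ell$ along $U\cap\partial S$, such that
\[
(du-X_K)^{0,1}=0,\qquad \iota_z(\ell(z))=u(z).
\]
Its energy $E(u;U)$ is the integral of $e(u)=\frac12|du-X_K|^2\,d\mathrm{vol}$.
With the convention $dH=\omega(X_H,\cdot)$, we have
\begin{equation}\label{eq:energy}
e(u)=d\bigl(u^*\sigma+K(u)\bigr)-R_K(u),\qquad
u^*\sigma|_{\partial S}=d\bigl(f_z(\ell(z))\bigr)+\beta .
\end{equation}
Here $R_K$ is the curvature of $K$, and $\beta$ comes from the motion of the label.
Both are bounded independently of $(u,\ell)$ and vanish on the thin part.

\begin{definition}
A \emph{curve} is a finite energy solution on $S\setminus\Delta$, with $\Delta\subset\partial S$ finite, which converges to generators $x_0$ at the output and $x_1,\dots,x_d$ at the inputs, and has a corner at each $z\in\Delta$.
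A \emph{corner} is a point where $\ell$ has a limit $p_z$ before $z$ and a limit $q_z$ after $z$, in the boundary orientation, with $(p_z,q_z)\in R_+(\iota_z)$.
The curve is \emph{smooth} if $\Delta=\emptyset$.
Its virtual dimension is
\begin{equation}\label{eq:vdim}
\vdim=\ind x_0-\sum_{j=1}^d\ind x_j+b+\sum_{z\in\Delta}\bigl(1-\ind(p_z,q_z)\bigr).
\end{equation}
The data on a family are \emph{regular} if the smooth curves are cut out transversely and no curve has negative virtual dimension.
\end{definition}

Only smooth curves are counted.
By \eqref{eq:energy}, their energy is bounded in terms of the family and the generators.
By convexity, no curve meets $\partial M$, and we make local estimates in a slight enlargement of $M$.
Our notion of regularity asks less than that of \cite{AB}, and we prove the theorems for all regular data.

\subsection{Results quoted from the embedded theory}

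\begin{itemize}
\item[(A)] \emph{Elliptic estimates} \cite[Appendix B.4]{MS}. Suppose that the boundary conditions are embedded, and that they and all other data converge smoothly. Then solutions with locally bounded gradient subconverge in $C^\infty_{loc}$. (One passes to graphs to absorb $K$ and the dependence on $z$.)
\item[(B)] \emph{Smooth curves} \cite[Sections 8, 9]{Se}, \cite{FHS}. For generic data the smooth curves are cut out transversely, and they then form a manifold of dimension \eqref{eq:vdim}. A broken curve with two rigid, transverse, smooth components is the limit of exactly one end of the corresponding one-dimensional moduli space.
\item[(C)] \emph{Index formula} \cite[Section 11]{Se}. A linear Cauchy--Riemann operator on a punctured disc with one output, graded Lagrangian boundary conditions and nondegenerate limits is Fredholm. Its index is the Maslov index of the output minus those of the inputs.
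\item[(D)] \emph{Similarity principle} \cite[Theorem 2.2]{FHS}. Near an interior zero, a solution of $\partial_sw+J(z)\partial_tw+C(z)w=0$ has the form $\Phi(z)h(z)$, with $\Phi$ a continuous invertible real matrix and $h$ holomorphic.
\end{itemize}

Statement (B) is proved by working near a given smooth curve, possibly broken.
Near such a curve $(u,\ell)$, having a lift close to $\ell$ means taking values in the branch through $\ell(z)$ at each $z\in\partial S$.
These branches are embedded, vary smoothly with $z$, and can be taken constant far out on the ends.
So (B) holds for immersions with the same proof.
None of (A)--(D) concerns bubbling or self-intersections.

\section{Compactness}\label{sec:compact}

In this section $\hbar>0$ depends only on compact sets containing the almost complex structures and immersions that occur.

\begin{lemma}\label{lem:local}
Let $(u_\nu,\ell_\nu)$ be solutions of bounded energy on open sets exhausting a Riemann surface $U$, for smoothly converging complex structures, data and labels.
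Then a subsequence converges in $C^\infty_{loc}$ to a solution $(u,\ell)$ outside a finite set $\Delta$.
The measures $e(u_\nu)$ converge to the sum of $e(u)$ and a point mass $\mu_z\ge\hbar$ at each $z\in\Delta$.
\end{lemma}

\begin{proof}
Where the gradients are bounded, the lifts are uniformly Lipschitz, because the labels are immersions.
A subsequence of the lifts therefore stays in one branch on a short interval of fixed length, and (A) applies.

Suppose that $z_\nu\to z$ and $|du_\nu(z_\nu)|\to\infty$.
Choose $\rho_\nu\to0$ with $\rho_\nu|du_\nu(z_\nu)|\to\infty$, and rescale about a maximum point of $(\rho_\nu-|w-z_\nu|)\,|du_\nu(w)|$.
We get solutions $v_\nu$ on the unit disc, possibly intersected with a half-plane, with $|dv_\nu|\le2$ and $|dv_\nu(0)|=1$.
Their Hamiltonian terms tend to zero.
By the first paragraph their second derivatives near $0$ are bounded, for large $\nu$, in terms of the two compact sets alone.
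So their energies are at least some $\hbar>0$.

Now pass to a subsequence for which $e(u_\nu)$ converges weakly, and let $\Delta$ be the set of atoms of the limit with mass at least $\hbar$.
We have shown that the gradients are locally bounded outside $\Delta$.
\end{proof}

Near a point $z$ we use a holomorphic coordinate $w$ centered at $z$, with values in the upper half-plane if $z\in\partial S$.
We also use the coordinates $(s,t)$ given by $w=-e^{-\pi(s+it)}$.

\begin{lemma}\label{lem:ends}
A finite energy solution on a strip-like end converges to a generator, with all derivatives.
For a finite energy solution on a punctured neighborhood of $z\in S$, all derivatives in $(s,t)$ tend to zero as $s\to\infty$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:local} to translates by any sequence $s_\nu$ going to infinity.
There are no point masses, and the limit has zero energy.
In the first case the limit is a generator, and there are only finitely many of these.
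In the second case the Hamiltonian term tends to zero, so the limit is constant.
\end{proof}

\begin{lemma}\label{lem:stokes}
In Lemma \ref{lem:local}, every $z\in\Delta$ is a boundary point and a corner of $(u,\ell)$, and $E(p_z,q_z)=\mu_z$.
\end{lemma}

\begin{proof}
Let $D_\rho$ be the disc or half-disc $|w|\le\rho$, and let $c_\rho$ be its circular boundary.
By Lemma \ref{lem:ends}, the length of $u(c_\rho)$ tends to zero with $\rho$.
Integrate \eqref{eq:energy} for $u_\nu$ over $D_\rho$, and then let $\nu\to\infty$.
If $z$ is a boundary point, this gives
\begin{equation}\label{eq:stokes}
\mu_z+E(u;D_\rho\setminus\{z\})=f_z(\ell(\rho))-f_z(\ell(-\rho))+\int_{c_\rho}u^*\sigma+O(\rho).
\end{equation}
At an interior point the same formula holds without the terms in $f_z$.
Letting $\rho\to0$ would then give $\mu_z=0$, so $z$ is a boundary point.

Let $\Xi$ be the set of limit points of $(\ell(-\rho),\ell(\rho))$ as $\rho\to0$.
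It is nonempty, compact and connected.
Each $(p,q)\in\Xi$ has $\iota_z(p)=\iota_z(q)$, and $f_z(q)-f_z(p)=\mu_z>0$ by \eqref{eq:stokes}.
Hence $\Xi\subset R_+$.
If $\Xi$ contains an isolated point of $R$, it consists of that point.
Otherwise all its points are clean, and it is a single point by Lemma \ref{lem:clean}.
\end{proof}

\begin{proposition}\label{prop:compact}
A sequence of smooth curves in one family, with fixed generators, subconverges to a tree of curves.
The generators match along the interior edges, those on the exterior edges are the given ones, and \eqref{eq:tree} holds.
If the limit has no corners, this is convergence to a broken curve in the usual sense.
\end{proposition}

\begin{proof}
Pass to a subsequence for which the domains converge to a tree.
Fix small disjoint closed $C^0$-neighborhoods of the generators.
Call a piece $[s-1,s+1]\times[0,1]$ of the thin part a \emph{window}.
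By Lemma \ref{lem:local} there is an $\epsilon>0$ with the following property.
If a solution has energy less than $\epsilon$ on a window, then along the middle segment its gradient is bounded by a fixed constant, and the segment with its two lifts lies in one of the neighborhoods.
Call the other windows \emph{heavy}.

Passing to subsequences, select sequences of heavy windows whose distances from the thick part and from each other tend to infinity, for as long as this is possible.
The process stops because the energy is bounded.
Then all heavy windows lie within a fixed distance of the thick part or of a selected window.
In case (F1) at least one window is selected, since otherwise $x_0=x_1$ and the energy is zero.

Apply Lemmas \ref{lem:local}--\ref{lem:stokes} on each component of the limit domain and around each selected window.
The limit around a selected window has positive energy or a corner.
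A stationary strip has no corner: its lift is locally constant, so the outermost corner on a boundary line would involve one of the points $p_j$ of a generator, contrary to admissibility.
So these limits are curves of type (F1).

On the strip between two consecutive pieces no window is heavy.
By continuity, the middle segments there stay in the neighborhood of a single generator.
Thus the generators match, and the same argument applies on the exterior ends.
If there are no corners, the gradients are bounded everywhere, and by \eqref{eq:energy} no energy is lost between the pieces.
\end{proof}

\section{Regularity}\label{sec:regular}

We begin with the functional analysis.

\begin{lemma}\label{lem:sard}
Let $D:X\to Y$ be a Fredholm operator of negative index between Banach spaces.
Let $P$ be a Fr\'echet space with a continuous seminorm $|\cdot|$, and let $A:P\to Y$ be linear and bounded for this seminorm.
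Assume that $\im D+\im A=Y$.
Then there is an $\epsilon>0$ with the following property.
If a set $T\subset X\times P$ has bounded projection to $X$, and any two of its points satisfy
\begin{equation}\label{eq:cone}
\|D(x-x')+A(a-a')\|\le\epsilon\bigl(\|x-x'\|+|a-a'|\bigr),
\end{equation}
then the projection of $T$ to $P$ is nowhere dense.
\end{lemma}

\begin{proof}
Choose $W\subset P$ which $A$ maps isomorphically onto a complement of $\im D$.
Write $a=v+w$ according to the splitting $P=A^{-1}(\im D)\oplus W$, and choose a projection $\Pi:X\to\ker D$.
The map $(x,w)\mapsto(Dx+Aw,\Pi x)$ is an isomorphism from $X\oplus W$ to $Y\oplus\ker D$, so
\[
\|x\|+|w|\le C\bigl(\|Dx+Aa\|+\|\Pi x\|+|v|\bigr).
\]
Apply this to the difference of two points of $T$. For small $\epsilon$, \eqref{eq:cone} gives
\[
|w-w'|\le C'\bigl(\|\Pi x-\Pi x'\|+|v-v'|\bigr).
\]
This inequality persists on the closure of $\{(\Pi x,a):(x,a)\in T\}$ in $\ker D\times P$.
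The projection of that closure to $P$ is closed, because $\Pi x$ stays in a compact set.
It meets each coset of $W$ in a Lipschitz image of a subset of $\ker D$.
Such an image has measure zero in the coset, since $\dim\ker D<\dim W$.
So the projection has empty interior.
\end{proof}

For strips the perturbation cannot depend on $s$, so we need the usual injective points.

\begin{lemma}\label{lem:injective}
Let $u$ be a curve of type (F1), with limiting chords $\gamma_\pm$.
At almost every $(s,t)$ we have $\partial_su(s,t)\ne0$, $u(s,t)\ne\gamma_\pm(t)$, and $u(s,t)\ne u(s',t)$ for all $s'\ne s$.
\end{lemma}

\begin{proof}
We work on $\R\times(0,1)$.
Statement (D) applies to $\partial_su$ and, in local coordinates, to the difference of two solutions.
Unless such a function vanishes identically, its leading Taylor term at a zero $z_0$ is an injective real-linear image of $(z-z_0)^k$, for some $k\ge1$.
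In particular its zeros are isolated. This proves the first two claims.

Embed $M$ in a Euclidean space and put $w(s,t,c)=u(s+c,t)-u(s,t)$ for $c\ne0$.
No $w(\cdot,\cdot,c)$ vanishes identically, because a periodic solution of finite energy is stationary.
So at each zero of $w$ there is a $k$ for which $\partial_s^{k-1}w$ vanishes and has differential of rank at least two.
For each $k$, the set of points of $\R^3$ with these two properties lies locally in a smooth arc.
Thus countably many arcs cover the zeros of $w$, and their projections to the $(s,t)$-plane have measure zero.
\end{proof}

\begin{proposition}\label{prop:regular}
Consider one of the families (F1)--(F3). If it is a path, assume that its endpoints are regular.
Then a generic perturbation of its data is regular.
\end{proposition}

\begin{proof}
By (B), it suffices to show that the perturbations admitting a curve with $k\ge1$ corners and $\vdim<0$ form a meager set.
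No such curve lies over a regular endpoint of a path.

\emph{Step 1: localization.}
The surface and the positions of the corners are described locally by a parameter $y\in\R^{b+k}$.
In case (F1) we use translation to put one corner at $s=0$.
Cover the parameter space by countably many small charts.
Over each chart, identify the surfaces $S\setminus\Delta$ with a fixed surface $\Sigma$, by diffeomorphisms which depend smoothly on $y$ and preserve the strip-like ends and the coordinates $w$ at the corners.
Give $\Sigma$ a metric equal to $ds^2+dt^2$ on all its ends, including those at the corners.

Let $\mathcal Z$ be the set of all $(a,y,u,\ell)$ over one chart with $\vdim<0$.
Use the uniform $C^1$ topology for $u$ and the uniform topology for $\ell$.
By Lemma \ref{lem:ends}, $u$, $du$ and $\ell$ have limits on all ends, so $\mathcal Z$ is separable and metrizable.
It is therefore enough to show that each point of $\mathcal Z$ has a neighborhood whose projection to $P$ is nowhere dense.
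Fix a point, call its curve $(u_0,\ell_0)$, and shift coordinates so that it has $a=0$ and $y=0$.

\emph{Step 2: the difference of two curves.}
Let $V=u_0^*TM$. For $z\in\partial\Sigma$, let $\Lambda_z\subset V_z$ be the tangent space of the branch through $\ell_0(z)$.
Fix any metric on $M$.
For small $y$, consider the branch through $\ell_0(z)$ of the label at $(y,z)$.
In normal coordinates at $u_0(z)$ it is the graph of a map $g_{y,z}:\Lambda_z\to\Lambda_z^\perp$, defined near $0$, with $g_{0,z}(\xi)=O(|\xi|^2)$.
Precompose $g_{y,z}$ with the projection to $\Lambda_z$, and extend it to all $z\in\Sigma$ by parallel transport and a cutoff near $\partial\Sigma$.
Every nearby point of $\mathcal Z$ then has the form
\[
u(z)=\exp_{u_0(z)}\bigl(\xi(z)+g_{y,z}(\xi(z))\bigr),
\]
where $\xi$ is a $C^1$-small section of $V$ with boundary values in $\Lambda$.
Pull the equation back to $V$ by this chart, and take its $(0,1)$-part for the complex structures at our fixed point.
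The result is a pointwise equation
\[
F_z\bigl(\xi(z),\nabla\xi(z),y,a\bigr)=0 .
\]
Write its linearization at the origin as $D(\xi,y)+Aa$.
Then $D(\cdot,0)$ is the usual linearized Cauchy--Riemann operator at $u_0$.

Let $|a|$ be the $C^2$-norm of $a$ over the surfaces with $y$ small.
All derivatives of $u_0$, of $\ell_0$ and of the data are bounded on $\Sigma$.
Hence $dF_z$ is bounded, and continuous at the origin, uniformly in $z$.
Given $\epsilon>0$, the mean value theorem shows that any two points in a small enough neighborhood in $\mathcal Z$ satisfy
\begin{multline}\label{eq:pointwise}
|D(\xi-\xi',y-y')+A(a-a')|\\
\le\epsilon\bigl(|\xi-\xi'|+|\nabla(\xi-\xi')|+|y-y'|+|a-a'|\bigr)
\end{multline}
at every point of $\Sigma$.

Give $\Sigma$ a smooth measure equal to $e^{-2\lambda|s|}\,ds\,dt$ on every end, with $\lambda>0$ small.
For this measure, let $X$ be the sum of $\R^{b+k}$ and the $W^{1,2}$ sections of $V$ with boundary values in $\Lambda$.
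Let $Y$ be the square integrable $(0,1)$-forms with values in $V$.
Because the measure is finite, $D$ and $A$ are bounded, and our pairs $(\xi,y)$ lie in a bounded subset of $X$.
Squaring and integrating \eqref{eq:pointwise} gives \eqref{eq:cone}, with $\epsilon$ multiplied by a constant.
It remains to check the two linear hypotheses of Lemma \ref{lem:sard}.

\emph{Step 3: the index.}
Consider the end at a corner $(p,q)$.
By Lemma \ref{lem:ends}, in a suitable unitary trivialization the boundary conditions are the constant planes $\Lambda_p$ at $t=0$ and $\Lambda_q$ at $t=1$.
The operator is $\partial_s+i\partial_t$ plus a term of order zero which tends to zero.
Multiplication by the holomorphic function $e^{-\lambda(s+it)}$ removes the weight and preserves this form of the operator.
It replaces the boundary conditions by $(\Lambda_p,e^{-i\lambda}\Lambda_q)$.

The rotation lowers each $\alpha_j\in(0,1]$ by $\lambda/\pi$, and lowers the grading by $n\lambda/\pi$.
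For small $\lambda$ the new pair is therefore transverse, and its Maslov index is $\ind(p,q)$.
(This computation uses $J_M$. The answer does not change when $J_M$ is deformed to the almost complex structure at the corner.)
On the other ends the limits are nondegenerate, so a small weight does not affect the index.
By (C), with the corners as additional inputs, $D$ is Fredholm of index
\[
\ind x_0-\sum_{j=1}^d\ind x_j-\sum_{z\in\Delta}\ind(p_z,q_z)+b+k=\vdim<0 .
\]

\emph{Step 4: the perturbations span the cokernel.}
The subspace $\im D+\im A$ is closed, since it contains $\im D$.
Suppose that a nonzero functional annihilates it.
This functional is integration against a form $\eta$ that solves the adjoint Cauchy--Riemann equation.
In the interior, $\eta$ is smooth and has isolated zeros by (D).
Points close to $\partial\Sigma$ are mapped by $u_0$ outside the collar of $\partial M$, and we work at such points.

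In cases (F2) and (F3), take a small disc of such points in the interior of the thick part.
We can prescribe $X_a$ freely along the graph of $u_0$ over this disc.
So every smooth $(0,1)$-form supported in the disc lies in $\im A$.
Then $\eta$ vanishes on the disc, a contradiction.

In case (F1), take such a point $(s_0,t_0)$ which satisfies Lemma \ref{lem:injective} and at which $\eta\ne0$.
A variation $\dot J$ of $J$ contributes $\dot J_tJ_t\partial_su_0$ to the equation.
Since $\partial_su_0\ne0$, we can choose $\dot J$ so that this pairs positively with $\eta$ at $(s_0,t_0)$ \cite[Lemma 3.2.2]{MS}.
Multiply $\dot J$ by a cutoff function supported near $(t_0,u_0(s_0,t_0))$.
By Lemma \ref{lem:injective}, the contribution is now supported near $(s_0,t_0)$.
Its integral against $\eta$ is positive, again a contradiction.
\end{proof}

\section{Floer cohomology and the $A_\infty$-structure}\label{sec:floer}

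\subsection{The $A_\infty$ relations}

\begin{proposition}\label{prop:count}
Suppose that a family and all the families into which it breaks are regular.
Then its zero-dimensional moduli spaces of smooth curves are finite.
The one-dimensional ones are compactified by broken curves with two rigid smooth components.
\end{proposition}

\begin{proof}
Take a sequence of smooth curves of virtual dimension $N\le1$.
Suppose that its limit from Proposition \ref{prop:compact} has components $u_1,\dots,u_v$, with $k$ corners in all.
Add up \eqref{eq:vdim} over the components.
The interior generators cancel, so \eqref{eq:tree}, regularity and Condition \ref{cond} give
\[
N=\sum_{j=1}^v\vdim u_j+(v-1)+\sum_{z}\bigl(\ind(p_z,q_z)-1\bigr)\ge(v-1)+2k .
\]
Hence $k=0$ and $v\le N+1$. If $v=2$, both components are rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a),(b)]
Use Proposition \ref{prop:regular} to choose regular Floer data for each pair of branes, and then regular consistent data for each tuple, by induction on $d$.
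Choices already made for tuples of embedded Lagrangians can be kept, because their curves have no corners.
By Proposition \ref{prop:count}, the counts defining $\m_d$ are finite.
By the same proposition and (B), each coefficient of
\[
\sum_{i,j}\m_{d-j+1}\bigl(x_1,\dots,x_i,\m_j(x_{i+1},\dots,x_{i+j}),x_{i+j+1},\dots,x_d\bigr)
\]
counts the boundary points of a compact one-manifold, so it is zero.
The case $d=1$ is $\delta^2=0$.
\end{proof}

\subsection{Units and invariance}

\begin{proof}[Proof of Theorems \ref{thm:main}(c) and \ref{thm:deform}]
We follow \cite[Sections 8 and 10]{Se}, applying Propositions \ref{prop:regular} and \ref{prop:count} to the families (F3).
Counting rigid smooth curves on a regular single surface gives a chain map.
The first kind of path shows that the induced map on cohomology depends only on the labels, up to homotopy fixed on the ends.
The second kind shows that gluing of surfaces corresponds to composition of maps.
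The triangle gives the product $\m_2$.
The strip with regular Floer data is also regular as a single surface.
It gives the identity, because its only rigid solutions are the stationary ones.

Let $c$ be a path of branes from $\iota$ to $\iota'$.
The disc with one output and boundary label $c$ defines a class $e_c\in\HF^0(\iota,\iota')$.
Gluing the disc of a constant path to either input of a triangle gives a strip with constant labels, so constant paths give units.
Gluing the discs of $c$ and $c'$ to the two inputs, one after the other, shows that the product of $e_c$ and $e_{c'}$ is the class of the concatenated path.
A path followed by its reverse contracts, within its own image, to a constant path.
So every $e_c$ is invertible, which proves Theorem \ref{thm:deform}.

Now suppose that two sets of regular choices are given.
Take two copies of each object, one for each set.
Keep the given choices on tuples drawn from one copy, and extend them inductively to mixed tuples.
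(The strip-like ends may depend on the tuple.)
The resulting category contains both given ones as full subcategories.
The constant path gives a quasi-isomorphism between the two copies of $\iota$.
So the inclusion of either copy into the subcategory formed by both is a quasi-equivalence.
Quasi-equivalences are invertible up to homotopy \cite[Theorem 2.9]{Se}, so the two $A_\infty$ algebras are quasi-isomorphic.
Over a field, this makes them homotopy equivalent \cite[Corollary 1.14]{Se}.
\end{proof}

\section{Clean self-intersection}\label{sec:clean}

We prove the two lemmas that were postponed, and then explain the choice of index in \eqref{eq:index}.

\begin{lemma}\label{lem:clean}
If the set $\Xi$ in the proof of Lemma \ref{lem:stokes} consists of clean pairs, then it is a single point.
\end{lemma}

\begin{proof}
Write $\iota=\iota_z$ and $G(\rho)=E(u;D_\rho\setminus\{z\})$, and let $h(\rho)$ be the length of $u(c_\rho)$.
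Near the compact set $\Xi$, the set $R$ is a manifold on which $dE=0$, and cleanness gives
\[
\dist\bigl((p',q'),R\bigr)\le C\dist\bigl(\iota(p'),\iota(q')\bigr).
\]
So for small $\rho$ the point $(\ell(-\rho),\ell(\rho))$ lies within $O(h+\rho)$ of a pair $(p,q)\in R$ with $E(p,q)=\mu_z$.
Close up $u(c_\rho)$ by going along the first branch to $\iota(p)=\iota(q)$ and returning along the second.
If the label moves, this takes two further segments of length $O(\rho)$.

The loop has length $O(h+\rho)$, so the integral of $\sigma$ over it is $O((h+\rho)^2)$.
By \eqref{eq:stokes}, the same integral equals $G+O(\rho)$.
The Cauchy--Schwarz inequality gives $h^2\le C(\rho G'+\rho^2)$.
Altogether $G\le C(\rho G'+\rho)$, where we may take $C\ge2$.
It follows that $(G+C\rho)\rho^{-1/C}$ is nondecreasing, so $G=O(\rho^{1/C})$.

In the coordinates $(s,t)$, the integrals of $|du|^2$ over $[j,j+1]\times[0,1]$ therefore decay geometrically.
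Hence $|du|$ is integrable, and some path $u(\cdot,t)$ has finite length.
Since $h\to0$, the map $u$ converges to a point $x$.
The connected set $\Xi$ then lies in the finite set $\iota^{-1}(x)\times\iota^{-1}(x)$.
\end{proof}

\begin{lemma}\label{lem:admissible}
For a brane, $R_+$ is a countable union of manifolds of dimension less than $n$.
Consequently, admissible Hamiltonians are dense.
\end{lemma}

\begin{proof}
Fix $c>0$, and let $N$ be the set of pairs of energy $c$ whose two branches coincide as germs.
We must show that $N$ is empty.
An accumulation point of $N$ lies in $R_+$ and is not isolated, so it is clean, and $R$ has dimension $n$ near it.
Thus $N$ is a compact $n$-manifold.
Its first projection to $L$ is a local diffeomorphism, and so is onto unless $N$ is empty.
But $E(p,q)\le0$ when $p$ is a maximum point of $f$.
So $N$ is empty.
The second statement follows by general position.
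\end{proof}

In particular, a covering of an embedded Lagrangian has $R_+=\emptyset$, and needs no special treatment.

\begin{example}\label{ex}
We show that positivity for the index printed in \cite[Section 8]{AB} is not enough.
In a torus with an open disc removed, let $Q$ be a meridian and let $\gamma$ be a longitude with one kink.
Arrange that in some chart $\gamma(\tau)=(\tau^2-1,\tau^3-\tau)$ and $Q$ is the horizontal line at a small height $\epsilon>0$, and that the curves do not meet elsewhere.
They form a basis of first homology, so we can choose the Liouville form and the volume form to make both exact and graded.
The set $R_+(\gamma)$ is a single pair. It has index $2$, and its energy $E_0$ is the area of the loop.

The curves meet in three points $x_1,x_2,x_3$, near $\tau=-1,0,1$.
There is one bigon between $x_1$ and $x_2$ and one between $x_2$ and $x_3$, each of area less than $E_0$.
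They occupy adjacent quadrants at $x_2$.
After reversing the numbering if necessary, $\delta x_1=x_2$ and $\delta x_2=x_3$.

Now take products with the zero section of $T^*S^1$, inside a large Liouville domain.
The immersion $\gamma\times S^1$ has one clean circle of double points.
Its pairs of positive energy have index $2$ according to \eqref{eq:index}, but index $3$ according to the printed definition.
Use product Floer data for $(Q\times S^1,\gamma\times S^1)$, with a small Morse function on $S^1$ giving generators $y_0,y_1$ of degrees $0,1$. Then
\[
\delta(x_1y_0)=1\cdot x_2y_0+0\cdot x_1y_1,\qquad \langle\delta(x_2y_0),x_3y_0\rangle=1 .
\]
These three counts involve transverse strips of energy less than $E_0$.
By Lemma \ref{lem:stokes}, such strips cannot develop corners, so the counts persist under small changes of the data.
Thus no nearby Floer data define a cochain complex.
\end{example}

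\end{document}
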